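\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage[a4paper,total={6in,8.5in}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bad}{\mathcal{B}}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\capa}{cap}

\title{Lipschitz percolation for Poisson random walks\\ without sprinkling and with optimal tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

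\begin{document}
\maketitle

\begin{abstract}
Let a Poisson system of particles move as independent random walks on $\Z^d$ with uniformly elliptic conductances, or as independent Brownian motions. Divide space-time into cells and attach an increasing local event to each cell. We assume only that each event fails with probability at most $e^{-\alpha}$, where $\alpha$ exceeds a constant that is uniform in the density and in the diffusive scale of the cells. We prove that there is then a two-sided Lipschitz surface of cells on which the events hold. This is true for every $d\geq1$ and with any coordinate as height, time included. The surface fails to surround the origin at distance $r$ with probability at most $\exp\{-c\alpha\Phi(r)\}$, where $\Phi(r)$ is of order $\sqrt r$, $r/\log r$ and $r$ for $d=1$, $d=2$ and $d\geq3$. This bound is optimal up to the constant $c$. The result strengthens a theorem of Gracar and Stauffer, and it closes the logarithmic gap in Stauffer's estimate for the detection of a moving target in the plane.
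\end{abstract}

\section{Introduction}

Put a Poisson number of particles at each site of $\Z^d$ and let them move as independent random walks. At a fixed time the system has no spatial correlations, but it forgets its past slowly: a region of diameter $L$ that is short of particles tends to remain so for a time of order $L^2$. Such regions are the main obstacle in showing that an infection carried by the particles spreads linearly. Kesten and Sidoravicius \cite{KS} controlled them by a multi-scale argument.

Stauffer \cite{St} turned this type of argument into a general theorem for Brownian particles. Attach an increasing local event to each cell of a space-time tessellation, and call the cell bad if its event fails. Under suitable conditions, bad cells form small clusters. Gracar and Stauffer \cite{GS} proved more for random walks among uniformly elliptic conductances in $d\geq2$: the good cells contain a two-sided Lipschitz surface that surrounds the origin. For independent percolation such surfaces go back to \cite{DDGHS,GH}. The theorem of \cite{GS} has become a standard tool for infections in moving populations \cite{GS2,BS}. Baldasso and Stauffer \cite[Theorem 2.3]{BS} observed that it extends to $d=1$. Drewitz, Gallo and Gracar \cite{DGG} proved an analogue on fractal graphs, and Gracar \cite{Gr} recently used a version for Brownian particles in $d\geq1$.

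The theorem of \cite{GS} has three limitations, and we know of no later work that removes any of them.
\begin{itemize}
\item It needs \emph{sprinkling}. The event must remain likely when the density is reduced by a factor $1-\epsilon$ and the displacements of the particles are restricted. How likely it must be depends on $\epsilon$.
\item In $d=2$ the tail bound for the surface is $\exp\{-cr/(\log r)^C\}$ with a large power $C$, whereas the natural lower bound has $C=1$. The bounds of \cite{St} on bad clusters lose a power of $\log r$ in both $d=1$ and $d=2$.
\item Time can serve as the height of the surface only if $d\geq3$.
\end{itemize}
In this paper we remove all three. The only hypothesis left is that each event is likely, and the tail bound has the correct dependence on both the distance and the failure probability.

Here is the idea; precise statements are in Section \ref{sec:setting}. We do not take a union bound over long paths of bad cells. Instead we condition on the unlikely event $D$ that the surface is large, and reveal the particles in a random order. Since $D$ is decreasing, the conditioning acts as an adapted thinning of the Poisson process, whose $L^2$ energy is at most of order $\log(1/\PP(D))$. The bad cells then split into two sets. The cells that feel the thinning strongly form a set of capacity at most of order $\alpha^{-1}\log(1/\PP(D))$. The other bad cells obey the same capacity estimate as in the unconditioned system, and with probability at least $1/2$ they are too sparse to obstruct the surface. So the first set must cause the obstruction. This forces its capacity to be large, and hence $\PP(D)$ to be small.

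Several ingredients come from elsewhere. The thinning is the Poisson analogue of the F\"ollmer drift \cite{BDM,KL}. Projecting such a drift onto subspaces is how Lehec \cite{Le} proves the Gaussian Brascamp--Lieb inequality, and the splitting above imitates Gaussian isoperimetry. Nourdin, Peccati and Yang \cite{NPY} showed that monotonicity restores hypercontractivity on Poisson space, which is a closely related phenomenon. Sharp capacity bounds with the rate $r/\log r$ are known for Gaussian fields \cite{GRS,MS} and random interlacements \cite{Pr}, where they are obtained by coarse-graining. Our multi-scale step combines binary trees as in \cite{Ra} with the island decomposition of \cite{DRS}, and our notion of excess is modelled on greedy paths \cite{GM}.

\section{Setting and statement of the results}\label{sec:setting}

{\bf The particles.}
Let $d\geq1$. We treat two models together. In the first, the state space is $\mathbb X=\Z^d$, and the nearest-neighbour edges carry symmetric conductances $\mu_{x,y}\in[C_M^{-1},C_M]$. A particle jumps from $x$ to a neighbour $y$ at rate $\mu_{x,y}/\mu_x$, where $\mu_x=\sum_{y}\mu_{x,y}$, and $\mu$ denotes the measure with weights $\mu_x$. The conductances are arbitrary and fixed, so for random conductances our results hold in every realization. In the second model, $\mathbb X=\R^d$, $\mu$ is Lebesgue measure, and the particles are standard Brownian motions.

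Fix $\lambda_0>0$ and let $W$ be the space of c\`adl\`ag paths $w:\R\to\mathbb X$. Let $m$ be the stationary measure on $W$ under which $w(t)$ has distribution $\lambda_0\mu$ and, given $w(t)$, the future and the reversed past are independent copies of the motion. The particle system is a Poisson process $\omega$ on $W$ with intensity $m$.

{\bf Tessellation.}
Fix $\ell\geq1$, $\beta>0$ and an integer $\eta\geq1$. The \emph{cell} $v=(i,\tau)\in\Z^d\times\Z$ stands for the product of the cube $i\ell+[0,\ell]^d$ and the interval $[\tau\beta,(\tau+1)\beta]$. Its \emph{super cube} is $Q_i=(i\ell+[-\eta\ell,(\eta+1)\ell]^d)\cap\mathbb X$, and its \emph{super interval} is $[\tau\beta,(\tau+\eta)\beta]$. We write $|\cdot|$ for the supremum norm, and call two lattice points \emph{adjacent} if they are at distance $1$ in this norm.

{\bf Events.}
An event is \emph{increasing} if it is preserved by adding particles, and \emph{decreasing} if its complement is increasing. For each cell $v=(i,\tau)$ let $E(v)$ be an increasing event that is \emph{restricted to the super cell}. This means that it is determined by the paths, during the super interval, of the particles that are in $Q_i$ at time $\tau\beta$. We do not assume translation invariance. The cell $v$ is \emph{good} if $E(v)$ holds and \emph{bad} otherwise, and $\bad$ is the set of bad cells.

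{\bf Base and height.}
Choose any one of the $d+1$ coordinates, possibly time, and call it the \emph{height}. We then write cells as $(b,h)\in\Z^d\times\Z$, and we set $\mathbb L=\{(b,0):b\in\Z^d\}$. The next definition is that of \cite{GS}.

\begin{mydef}
A \emph{two-sided Lipschitz surface} $F$ is the union of the graphs of two functions $F_-\leq0\leq F_+$ from $\Z^d$ to $\Z$, each of which changes by at most $1$ between nearest neighbours. It \emph{surrounds the origin at distance $r$} if it meets every nearest-neighbour path in $\Z^{d+1}$ from $0$ to a cell $v$ with $\|v\|_1>r$.
\end{mydef}

{\bf Results.}
For $\theta>0$ and $r\geq1$ put
\[
\Phi_\theta(r)=\begin{cases}r^\theta,&\theta<1,\\ r/(1+\log r),&\theta=1,\\ r,&\theta>1,\end{cases}
\qquad\text{and}\qquad\Phi=\Phi_{d/2}.
\]
In the following three theorems the positive constants $\alpha_0$, $c$ and $C$ depend only on $d$, $C_M$, $\eta$ and the ratio $\beta/\ell^2$, which may be any positive number.

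\begin{thrm}\label{thm:exist}
Let $d\geq1$, and let the height be any coordinate. There exists $\alpha_0$ such that the following holds. If $\alpha\geq\alpha_0$ and
\begin{equation}\label{eq:hyp}
\PP\big(E(v)^c\big)\leq e^{-\alpha}\qquad\text{for all }v\in\Z^{d+1},
\end{equation}
then almost surely there is a two-sided Lipschitz surface $F$ that consists of good cells. Moreover, $F_-=-F_+$ and all connected components of $\mathbb L\setminus F$ are finite.
\end{thrm}

Let us compare \eqref{eq:hyp} with the hypothesis of \cite[Theorem 2.1]{GS}. That theorem asks for the same bound in a system of density $(1-\epsilon)\lambda_0$ with restricted displacements. By thinning and monotonicity, this implies \eqref{eq:hyp}. It also asks that $\epsilon^2\lambda_0\ell^d$ be large and $\beta/\ell^2$ be small, and its threshold depends on $\epsilon$. The difference is a real one. Let $N_i$ be the mean number of particles in the cube $i$, and let $E(i,\tau)$ be the event that this cube holds at least $N_i-\sqrt{2\alpha N_i}$ particles at time $\tau\beta$. By Chernoff's bound, \eqref{eq:hyp} holds for all $\lambda_0$ and $\ell$. At density $(1-\epsilon)\lambda_0$ with $\epsilon$ fixed, the probability of this event tends to $0$ as $\lambda_0\ell^d\to\infty$.

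\begin{thrm}\label{thm:tail}
Under the assumptions of Theorem \ref{thm:exist}, the surface can be chosen so that, for all $r\geq1$,
\[
\PP\big(F\text{ does not surround the origin at distance }r\big)\leq\exp\{-c\,\alpha\,\Phi(r)\}.
\]
The same bound holds for the event $\{F_+(0)\geq r\}$, and for the event that a path of adjacent bad cells joins $0$ to a cell $v$ with $|v|\geq r$.
\end{thrm}

For $d\geq3$ the order in $r$ was already obtained in \cite{GS}. For $d\leq2$ the theorem removes the logarithmic losses of \cite{GS,St}, and the next result shows that no further gain is possible.

\begin{thrm}\label{thm:lower}
Suppose that no $E(v)$ is the sure event. Then for all $r\geq1$, with probability at least $\exp\{-C\lambda_0\ell^d\Phi(r)\}$, no two-sided Lipschitz surface of good cells surrounds the origin at distance $r$.
\end{thrm}

So the order of $\Phi$ is optimal for every such family of events. If $E(i,\tau)$ is the event that $Q_i$ is occupied at time $\tau\beta$, then \eqref{eq:hyp} holds with $\alpha$ of order $\lambda_0\ell^d$. Hence the factor $\alpha$ in Theorem \ref{thm:tail} is optimal too.

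As an application, suppose that each Brownian particle detects all points within a fixed distance of itself. A target starts at the origin and may follow any continuous path, chosen with full knowledge of $\omega$.

\begin{corol}\label{cor:detect}
There is $c>0$, depending only on $d$ and the detection radius, such that for all large enough $\lambda_0$ and $t$, the probability that the target can avoid detection during $[0,t]$ is at most $\exp\{-c\lambda_0\Phi(t)\}$.
\end{corol}

For $d=2$, \cite[Theorem 1.1]{St} gives $\exp\{-ct/(\log t)^C\}$. The corollary matches the lower bound $\exp\{-Ct/\log t\}$ recorded there, which comes from a target that does not move.

\begin{remark}
Remark 2.1 of \cite{GS} states that the results there fail for $d=2$ when time is the height. What is shown in \cite[Remark 5.2]{GS} is that a path-counting lemma fails in that case. Theorems \ref{thm:exist} and \ref{thm:tail} show that the conclusions remain true.
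\end{remark}

\begin{remark}
The motion of the particles enters the proofs of Theorems \ref{thm:exist} and \ref{thm:tail} only through the correlation bound \eqref{eq:decay}. Both theorems therefore hold, with $\Phi_\theta$ in place of $\Phi$, for any Poisson process and local events that satisfy \eqref{eq:decay} for some $\theta>0$.
\end{remark}

The paper is organized as follows. Section \ref{sec:surface} builds the surface from an economical cover of the bad cells. Section \ref{sec:cond} describes the bad cells under a decreasing conditioning, and Section \ref{sec:multi} analyses the two sets that arise there. Section \ref{sec:size} combines these results to produce the cover. The statements above are proved in Sections \ref{sec:proofs} and \ref{sec:lower}.

\section{Two-sided Lipschitz surface from a cover}\label{sec:surface}

This section is deterministic. A \emph{ball} is a pair $(z,\rho)$ with $z\in\Z^{d+1}$ and $\rho\geq1$ an integer. It \emph{covers} the cells $v$ with $|v-z|<\rho$. A \emph{tour} of a finite indexed family of balls is a possibly empty sequence $(z_1,\rho_1),\dots,(z_n,\rho_n)$ of members with distinct indices. Its \emph{weight} is $\sum_k\rho_k$, and its \emph{length} is $\sum_k|z_k-z_{k-1}|$, where $z_0=0$. Deleting balls from a tour does not increase its length.

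\begin{mydef}
Let $\delta>0$. The \emph{$\delta$-excess} of a finite family of balls is the maximum over its tours of $\text{weight}-\delta\cdot\text{length}$. For a finite set $A\subset\Z^{d+1}$, let $\exc_\delta(A)$ be the infimum of the $\delta$-excess over all finite families that cover $A$. For infinite $A$, let $\exc_\delta(A)$ be the supremum of $\exc_\delta(A')$ over finite $A'\subset A$.
\end{mydef}

Note that $\exc_\delta(A)$ is non-negative, non-decreasing in $A$ and non-increasing in $\delta$.

A \emph{dyadic cube} of side $2^n$, $n\geq0$, is a set $2^nz+\{0,\dots,2^n-1\}^{d+1}$ with $z\in\Z^{d+1}$. The \emph{content} $\cont(A)$ of a finite set $A$ is the least total side length of a family of dyadic cubes whose union contains $A$. A dyadic cube of side $2^n$ is covered by one ball of radius $2^n$. Hence, for finite $S$ and $T$,
\begin{equation}\label{eq:subadd}
\exc_\delta(S\cup T)\leq\exc_\delta(S)+\cont(T).
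\end{equation}

\begin{lemma}\label{lem:path}
Let $\delta\leq1/4$. If $A$ contains a path of adjacent cells from $0$ to $v$, then $|v|\leq4\exc_\delta(A)$.
\end{lemma}

\begin{proof}
Take any finite cover of the path and assign to each cell a ball that covers it. Erase the loops from the resulting sequence of balls. This gives a tour with $|z_1|\leq\rho_1$, $|z_{k+1}-z_k|\leq\rho_k+\rho_{k+1}$ and $|v-z_n|\leq\rho_n$. If $s$ is its weight, then both its length and $|v|$ are at most $2s$. So the excess of the cover is at least $s-2\delta s\geq s/2\geq|v|/4$.
\end{proof}

Call $f:\Z^d\to\{0,1,2,\dots\}$ \emph{admissible} for $A\subset\Z^{d+1}$ if $|f(b)-f(b')|\leq|b-b'|$ for all $b,b'$, and no cell $(b,\pm f(b))$ lies in $A$. A pointwise minimum of admissible functions is admissible. So if there is an admissible function, there is a smallest one, which we denote by $f_A$.

\begin{thrm}\label{thm:det}
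Let $\delta=1/96$ and suppose that $\exc_\delta(A)<\infty$. Then $f_A$ exists. If $b$ is joined to $0$ by a path of adjacent sites contained in $\{f_A>0\}$, then
\begin{equation}\label{eq:det}
|b|+f_A(b)\leq32\exc_\delta(A).
\end{equation}
\end{thrm}

\begin{proof}
It is enough to treat finite $A$. Indeed, if finite sets $A_n$ increase to $A$, then $f_{A_n}$ increases with $n$, and \eqref{eq:det} gives $f_{A_n}(0)\leq32\exc_\delta(A)$. So $f_{A_n}(b)$ is eventually constant for each $b$. The limit is $f_A$, and it inherits \eqref{eq:det}.

Let $A$ be finite, and fix a cover of $A$ with $\delta$-excess $X$. We construct an admissible function $f$ that satisfies \eqref{eq:det} with $X$ in place of $\exc_\delta(A)$. This suffices, because $f_A\leq f$ and the cover is arbitrary.

\emph{Step 1: folding.} Replace each centre $(b,h)$ by $(b,|h|)$. The new balls $(z_j,\rho_j)$, with $z_j=(b_j,h_j)$ and $h_j\geq0$, cover $\{(b,|h|):(b,h)\in A\}$. A tour of the new family splits into the balls that were reflected and those that were not. Each part is an isometric copy of a tour of the old family, with $0$ fixed. Thus every tour of the new family satisfies
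\begin{equation}\label{eq:fold}
\text{weight}\leq\tfrac1{48}\,\text{length}+2X.
\end{equation}

\emph{Step 2: raising the function.} Let $\varphi_j(b)=(h_j+2\rho_j-|b-b_j|)_+$, and start from $f=0$. As long as some ball $j$ covers a point $(b,f(b))$, choose such $j$ and $b$ and replace $f$ by $\max\{f,\varphi_j\}$. Since $\varphi_j>h_j+\rho_j$ on $\{|b-b_j|<\rho_j\}$, each ball is used at most once. The procedure therefore stops, and the final $f$ is admissible for $A$.

We arrange the used balls in a forest. Suppose that $j$ is used because it covers $(b,f(b))$. If $f(b)=0$ at that moment, we make $j$ a root; then $h_j<\rho_j$. Otherwise we choose as its parent an earlier ball $i$ with $\varphi_i(b)=f(b)$. In that case $h_j-\rho_j<h_i+2\rho_i-|b-b_i|$ and $|b-b_j|<\rho_j$, so
\begin{equation}\label{eq:parent}
|b_j-b_i|+h_j-h_i\leq2(\rho_i+\rho_j).
\end{equation}

\emph{Step 3: one tree.} Consider a chain of successive children that starts at a root. Label it $1,\dots,n$, and let $s=\rho_1+\dots+\rho_n$. Summing \eqref{eq:parent} and using $h_1<\rho_1$, we get $|b_n-b_1|+h_n+2\rho_n<4s$. Hence
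\begin{equation}\label{eq:cone}
|b-b_1|+\varphi_n(b)<4s\qquad\text{whenever }\varphi_n(b)>0.
\end{equation}
Inequality \eqref{eq:parent} also gives $|z_{k+1}-z_k|\leq4(\rho_k+\rho_{k+1})-(h_{k+1}-h_k)$. So the route $(b_1,0),z_1,\dots,z_n$ has length at most $8s-4\rho_1+2h_1\leq8s$. Its length is at most $16s$ if we also return to $(b_1,0)$.

For a tree $\mathcal T$ of the forest, let $y(\mathcal T)$ be the base of the centre of its root, and let $s(\mathcal T)$ be the largest weight of a chain that starts at its root. By \eqref{eq:cone}, to each $b$ with $f(b)>0$ we can assign a tree $\mathcal T$ with $|b-y(\mathcal T)|+f(b)<4s(\mathcal T)$.

\emph{Step 4: several trees.} Take a path of adjacent sites from $0$ to $b$ in $\{f>0\}$, and erase the loops from the sequence of trees assigned to its sites. We obtain distinct trees $\mathcal T_1,\dots,\mathcal T_n$. With $y_k=y(\mathcal T_k)$ and $s_k=s(\mathcal T_k)$, they satisfy
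\[
|y_1|\leq4s_1,\qquad|y_{k+1}-y_k|\leq4s_k+4s_{k+1},\qquad|b-y_n|+f(b)\leq4s_n.
\]
Put $s=\sum_ks_k$. Then $|b|+f(b)\leq8s$. Visiting a heaviest chain of each tree in turn gives a tour of weight $s$ and length at most $8s+16s$. By \eqref{eq:fold}, $s\leq s/2+2X$. Hence $|b|+f(b)\leq32X$.
\end{proof}

\section{Conditioning on a decreasing event}\label{sec:cond}

\subsection{Correlations and capacity}

From here to the end of Section \ref{sec:size} we work in a general setting. Let $\omega$ be a Poisson process on a $\sigma$-finite measure space $(W,m)$. For each $v\in\Z^{d+1}$ we are given
\begin{itemize}
\item a set $W_v\subset W$ with $0<m(W_v)<\infty$;
\item a measurable map $\pi_v$ from $W_v$ to some measurable space;
\item a decreasing event $B_v$ that is determined by the image of $\omega|_{W_v}$ under $\pi_v$.
\end{itemize}
We put $\bad=\{v:B_v\text{ holds}\}$. For the particle systems, $W_{(i,\tau)}=\{w:w(\tau\beta)\in Q_i\}$, the map $\pi_v$ restricts a path to the super interval, and $B_v=E(v)^c$.

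Let $H_v\subset L^2(m)$ be the closed subspace of functions that vanish outside $W_v$ and are measurable functions of $\pi_v$ on $W_v$. Let $\Pi_v$ be the orthogonal projection onto $H_v$. Writing $\|\cdot\|$ for the norm of $L^2(m)$, define
\[
\Gamma(u,v)=\sup\{\langle\phi,\psi\rangle:\ \phi\in H_u,\ \psi\in H_v,\ \|\phi\|=\|\psi\|=1\}\in[0,1].
\]
The condition we need is that, for some $K,\theta>0$,
\begin{equation}\label{eq:decay}
\Gamma(u,v)\leq K(1+|u-v|)^{-\theta}\qquad\text{for all }u,v.
\end{equation}

\begin{lemma}\label{lem:decay}
Both particle systems satisfy \eqref{eq:decay} with $\theta=d/2$ and with $K$ depending only on $d$, $C_M$, $\eta$ and $\beta/\ell^2$.
\end{lemma}

\begin{proof}
Let $u=(i,\tau)$ and $v=(j,\sigma)$ with $\sigma\geq\tau$, and let $n=|u-v|$. Since $\Gamma\leq1$, we may assume that $n\geq4\eta+2$. Take $\phi\in H_u$ and $\psi\in H_v$ of norm $1$.

Suppose first that $\sigma-\tau=n$. The two super intervals are then separated by a time $t\geq n\beta/2$. The Markov property and the heat kernel bound \eqref{eq:hk1} give
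\[
|\langle\phi,\psi\rangle|\leq Ct^{-d/2}\lambda_0^{-1}\int|\phi|\,dm\int|\psi|\,dm
\leq Ct^{-d/2}\lambda_0^{-1}\sqrt{m(W_u)m(W_v)}.
\]
As $m(W_u),m(W_v)\leq C\lambda_0\ell^d$, the right-hand side is at most $C(\ell^2/\beta)^{d/2}n^{-d/2}$.

Otherwise $|i-j|=n$, and the distance between $Q_i$ and $Q_j$ is at least $(n-2\eta-1)\ell\geq n\ell/2$. The function $\psi$ depends only on the path from time $\sigma\beta$ onwards, while $W_u$ depends only on the position at time $\tau\beta\leq\sigma\beta$. Conditioning on $w(\sigma\beta)$ and using reversibility, we get
\[
\langle\phi,\psi\rangle^2\leq\int_{W_u}\psi^2\,dm\leq\sup_{y\in Q_j}P_y\big(X_{(\sigma-\tau)\beta}\in Q_i\big).
\]
Since $\sigma-\tau\leq n$ and $\ell\geq1$, this is at most $Ce^{-cn}$ by \eqref{eq:hk3}.
\end{proof}

\begin{mydef}
A finitely supported measure $\nu=(\nu_v)$ on $\Z^{d+1}$ is \emph{feasible} if $\sum_u\nu_u\Gamma(u,v)\leq1$ for every $v$ with $\nu_v>0$. The \emph{capacity} $\capa(A)$ of a finite set $A$ is the supremum of $\nu(A)$ over feasible $\nu$ supported in $A$.
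\end{mydef}

\begin{lemma}\label{lem:schur}
Let $\nu$ be feasible. For all $\phi_v\in H_v$ and $\psi\in L^2(m)$,
\[
\Big\|\sum_v\nu_v\phi_v\Big\|^2\leq\sum_v\nu_v\|\phi_v\|^2
\qquad\text{and}\qquad
\sum_v\nu_v\|\Pi_v\psi\|^2\leq\|\psi\|^2.
\]
\end{lemma}

\begin{proof}
The first inequality follows by expanding the square and using $\langle\phi_u,\phi_v\rangle\leq\frac12\Gamma(u,v)(\|\phi_u\|^2+\|\phi_v\|^2)$. For the second, let $x=\sum_v\nu_v\|\Pi_v\psi\|^2$. By the first inequality, $x=\langle\psi,\sum_v\nu_v\Pi_v\psi\rangle\leq\|\psi\|\sqrt x$.
\end{proof}

\subsection{Splitting the bad cells}

The next proposition is the main step of the paper. It does not use \eqref{eq:decay}.

\begin{prop}\label{prop:split}
Let $\Lambda\subset\Z^{d+1}$ be finite, let $\alpha>0$, and suppose that $\PP(B_v)\leq e^{-\alpha}$ for all $v\in\Lambda$. Let $D$ be a decreasing event of positive probability that depends only on the points in $\bigcup_{v\in\Lambda}W_v$, and let $\QQ=\PP(\,\cdot\mid D)$. On an extension of the probability space there are random sets $S,T\subset\Lambda$ such that, almost surely, $\bad\cap\Lambda\subset S\cup T$, and
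\begin{align}
\QQ(A\subset S)&\leq\exp\{-\alpha\capa(A)/9\}\qquad\text{for every finite }A,\label{eq:S}\\
\EE_\QQ[\capa(T)]&\leq\frac{18}{\alpha}\log\frac1{\PP(D)}.\label{eq:T}
\end{align}
\end{prop}

\begin{proof}
We remove from $\Lambda$ the cells with $\PP(B_v)=0$. We also replace $W$ by the union of the original sets $W_v$, $v\in\Lambda$, so that $m$ is finite. Give the points of $\omega$ independent uniform labels in $[0,1]$, and let $\omega_s$ consist of the points with label at most $s$. The labelled points $(s,w)$ form a Poisson process with intensity $ds\otimes m$. For a predictable field $k=(k_s(w))$ with values in $[0,1]$, write $\iint k=\int_0^1\!\int k_s\,dm\,ds$ and
\[
Z(k)=\exp\Big\{\iint k\Big\}\prod_{(s,w)}\big(1-k_s(w)\big),
\]
where the product is over the labelled points. By Lemma \ref{lem:exp}, $\EE Z(k)=1$.

\emph{Step 1: the thinning associated with a decreasing event.} Let $B$ be decreasing with $\PP(B)>0$. Let $q_s(\xi)=\PP(\xi+\omega'\in B)$, where $\omega'$ is a Poisson process with intensity $(1-s)m$. Define
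\[
g^B_s(w)=1-\frac{q_s(\omega_{s-}+\delta_w)}{q_s(\omega_{s-})},
\]
with $g_s^B=0$ if the denominator vanishes. This field is predictable. It takes values in $[0,1]$ because $B$ is decreasing. Differentiating the Poisson series gives
\[
\partial_sq_s(\xi)=\int\big(q_s(\xi)-q_s(\xi+\delta_w)\big)\,m(dw).
\]
If $\omega\in B$, then $\omega_s\in B$ for all $s$, so $q_s(\omega_s)\geq e^{-m(W)}>0$. Between labels, $\log q_s(\omega_s)$ has derivative $\int g^B_s\,dm$. At a labelled point $(s,w)$, the value $q_s(\omega_s)$ is multiplied by $1-g^B_s(w)$. It starts at $\PP(B)$ and ends at $1$. Therefore
\begin{equation}\label{eq:rep}
Z(g^B)=1/\PP(B)\qquad\text{on }B.
\end{equation}

Write $g=g^D$ and $g^v=g^{B_v}$. Adding a point $w$ affects $B_v$ only if $w\in W_v$, and then only through $\pi_v(w)$. Hence $g^v_s\in H_v$. Define
\[
I=\int_0^1\|g_s\|^2\,ds,\qquad I_v=\int_0^1\|\Pi_vg_s\|^2\,ds,
\]
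and set
\[
T=\{v\in\Lambda:I_v>2\alpha/9\},\qquad S=(\bad\cap\Lambda)\setminus T.
\]

\emph{Step 2: proof of \eqref{eq:T}.} Take $k=1-\sqrt{1-g}$, so that $k\geq g/2+g^2/8$. On $D$, \eqref{eq:rep} gives
\[
Z(k)=Z(g)^{1/2}\exp\Big\{\iint(k-g/2)\Big\}\geq\PP(D)^{-1/2}e^{I/8}.
\]
Since $\EE Z(k)=1$, we get $\EE_\QQ e^{I/8}\leq\PP(D)^{-1/2}$. By Jensen's inequality, $\EE_\QQ I\leq4\log(1/\PP(D))$. For each outcome and each feasible $\nu$ supported in $T$, Lemma \ref{lem:schur} gives
\[
\tfrac29\alpha\,\nu(T)\leq\sum_v\nu_vI_v\leq I.
\]
Thus $\capa(T)\leq9I/(2\alpha)$, and \eqref{eq:T} follows.

\emph{Step 3: proof of \eqref{eq:S}.} We may assume that $A\subset\Lambda$. Fix a feasible $\nu$ supported in $A$ and put $c_v=\frac29\nu_v$. Sums and products over $v$ now range over the support of $\nu$. Define
\[
1-k=(1-g)\prod_v(1-g^v)^{c_v},\qquad U=\sum_vc_vg^v,\qquad V=\sum_vc_v(g^v)^2,\qquad Y=U+\tfrac12V.
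\]
Then
\begin{equation}\label{eq:prod}
Z(k)=Z(g)\prod_vZ(g^v)^{c_v}\,\exp\Big\{\iint(k-g-U)\Big\}.
\end{equation}
Since $1-x\leq e^{-x-x^2/2}$ on $[0,1]$, we have
\[
k-g\geq(1-g)(1-e^{-Y})\geq Y-\tfrac12Y^2-gY.
\]
Also $V\leq U$, so $Y\leq\frac32U$. Hence, pointwise,
\begin{equation}\label{eq:point}
k-g-U\geq\tfrac12V-\tfrac98U^2-\tfrac32gU.
\end{equation}
We integrate this with respect to $m$ at a fixed time $s$. Lemma \ref{lem:schur} gives $\frac98\int U^2\,dm\leq\frac14\int V\,dm$. Because $g^v_s\in H_v$,
\[
\tfrac32\int gU\,dm=\tfrac32\sum_vc_v\langle\Pi_vg_s,g^v_s\rangle
\leq\tfrac14\int V\,dm+\tfrac94\sum_vc_v\|\Pi_vg_s\|^2.
\]
The terms containing $V$ cancel, and we obtain $\iint(k-g-U)\geq-\frac94\sum_vc_vI_v$.

On $D\cap\{A\subset S\}$, each $v\in A$ satisfies $Z(g^v)\geq e^\alpha$ by \eqref{eq:rep}, and $I_v\leq2\alpha/9$. So on this event \eqref{eq:prod} gives
\[
Z(k)\geq\frac1{\PP(D)}\exp\Big\{\sum_vc_v\big(\alpha-\tfrac94I_v\big)\Big\}\geq\frac{e^{\alpha\nu(A)/9}}{\PP(D)}.
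\]
Since $\EE Z(k)=1$, it follows that $\QQ(A\subset S)\leq e^{-\alpha\nu(A)/9}$. Optimizing over $\nu$ proves \eqref{eq:S}.
\end{proof}

If $D$ is the sure event, then $g=0$ and $T=\emptyset$. This gives a decoupling inequality without sprinkling, which may be useful on its own.

\begin{corol}
If $A$ is finite and $\PP(B_v)\leq e^{-\alpha}$ for all $v\in A$, then $\PP(A\subset\bad)\leq\exp\{-\alpha\capa(A)/9\}$.
\end{corol}

\section{Multi-scale analysis of the two sets}\label{sec:multi}

We now assume \eqref{eq:decay}. The first lemma will be applied to $S$ and the second to $T$.

\begin{lemma}\label{lem:sparse}
For every $\delta>0$ there is $\alpha_0=\alpha_0(\delta,d,K,\theta)$ with the following property. If $\alpha\geq\alpha_0$ and $S$ is a random finite set that satisfies \eqref{eq:S} under a probability measure $\QQ$, then $\QQ(\exc_\delta(S)=0)\geq1/2$.
\end{lemma}

\begin{proof}
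Decreasing $\delta$ if necessary, we assume that $1/\delta$ is an integer. Define scales by
\[
a_0=1,\qquad L_n=2^{n+1}a_n/\delta,\qquad a_{n+1}=8L_n.
\]
Then $a_n\geq2^{n^2/2}$, $\log L_n=O((n+1)^2)$ and $\sum_{j<n}L_j\leq a_n/4$. Let $S_0=S$ and
\[
S_{n+1}=\{v\in S_n:\ a_n\leq|u-v|\leq L_n\text{ for some }u\in S_n\}.
\]

\emph{Step 1: points of $S_n$ are rare.} Let $\mathcal A_0(v)=\{\{v\}\}$. Let $\mathcal A_{n+1}(v)$ consist of the sets $A\cup A'$ with $A\in\mathcal A_n(v)$, $A'\in\mathcal A_n(u)$ and $a_n\leq|u-v|\leq L_n$. By induction, if $v\in S_n$ then $S$ contains a member of $\mathcal A_n(v)$.

Every member of $\mathcal A_n(v)$ lies within distance $\sum_{j<n}L_j\leq a_n/4$ of $v$. So the two halves $A,A'$ above are at distance at least $a_n/2$. It follows that each $A\in\mathcal A_n(v)$ has $2^n$ points and that, for every $x\in A$,
\[
\sum_{u\in A}\Gamma(u,x)\leq K+K\sum_{j\geq0}2^j(a_j/2)^{-\theta}=:C_1<\infty.
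\]
Putting mass $1/C_1$ on each point shows that $\capa(A)\geq2^n/C_1$.

The number $M_n=|\mathcal A_n(v)|$ satisfies $M_0=1$ and $M_{n+1}\leq(3L_n)^{d+1}M_n^2$. Hence $M_n\leq\exp\{C_22^n\}$, where $C_2=(d+1)\sum_{j\geq0}2^{-j-1}\log(3L_j)<\infty$. Let $G$ be the event that, for every $n\geq0$, no $v\in S_n$ has $|v|\leq L_n$. By \eqref{eq:S},
\[
\QQ(G^c)\leq\sum_{n\geq0}(3L_n)^{d+1}\exp\Big\{\Big(C_2-\frac{\alpha}{9C_1}\Big)2^n\Big\},
\]
which is at most $1/2$ if $\alpha_0$ is large enough.

\emph{Step 2: the cover.} Suppose that $G$ holds. If $S_n\neq\emptyset$ then $|S|\geq2^n$, so $S$ is the union of finitely many sets $S_n\setminus S_{n+1}$. Choose a maximal subset $J_n$ of $S_n\setminus S_{n+1}$ whose points are at mutual distance at least $a_n$. The balls $(z,a_n)$ with $z\in J_n$ and $n\geq0$ cover $S$.

Distinct points of $J_n$ are at distance greater than $L_n$, since otherwise they would belong to $S_{n+1}$. On $G$ they are also at distance greater than $L_n$ from $0$. So a tour of length $L$ contains at most $L/L_n$ balls of level $n$, and its weight is at most $L\sum_na_n/L_n=\delta L$. Hence $\exc_\delta(S)=0$.
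\end{proof}

\begin{lemma}\label{lem:frostman}
There is $c=c(d,K,\theta)>0$ such that every finite set $T$ with $\cont(T)\geq R\geq1$ satisfies $\capa(T)\geq c\,\Phi_\theta(R)$.
\end{lemma}

\begin{proof}
This is the usual argument for Frostman's lemma. Consider the measures $\nu$ on $T$ such that $\nu(\Delta)$ is at most the side of $\Delta$ for every dyadic cube $\Delta$, and take one of largest total mass. Every point of $T$ lies in a cube for which equality holds, since otherwise its mass could be increased. The maximal cubes with equality are disjoint and cover $T$, so $\nu(T)\geq\cont(T)$. Scale $\nu$ down to have total mass $R$.

The set $\{u:|u-v|<2^{n+1}\}$ meets at most $3^{d+1}$ dyadic cubes of side $2^{n+1}$. Grouping the points $u$ according to $2^n\leq1+|u-v|<2^{n+1}$, we get, for every $v$,
\[
\sum_u\nu_u\Gamma(u,v)\leq3^{d+1}K\sum_{n\geq0}2^{-\theta n}\min\{2^{n+1},R\}\leq\frac{CR}{\Phi_\theta(R)}.
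\]
Thus $\Phi_\theta(R)\,\nu/(CR)$ is feasible, and it has mass $\Phi_\theta(R)/C$.
\end{proof}

\section{Size of the excess}\label{sec:size}

\begin{prop}\label{prop:main}
Assume \eqref{eq:decay}. Let $\delta>0$, and let $\alpha_0$ be as in Lemma \ref{lem:sparse}. If $\alpha\geq\alpha_0$ and $\PP(B_v)\leq e^{-\alpha}$ for all $v$, then
\[
\PP\big(\exc_\delta(\bad)>R\big)\leq\exp\{-c\,\alpha\,\Phi_\theta(R\vee1)\}\qquad\text{for all }R\geq0,
\]
where $c=c(d,K,\theta)>0$.
\end{prop}

\begin{proof}
Fix a finite set $\Lambda$ and let $D=\{\exc_\delta(\bad\cap\Lambda)>R\}$. This event is decreasing and depends only on the points in $\bigcup_{v\in\Lambda}W_v$. If $\PP(D)>0$, let $\QQ$, $S$ and $T$ be given by Proposition \ref{prop:split}.

By Lemma \ref{lem:sparse}, $\exc_\delta(S)=0$ with $\QQ$-probability at least $1/2$. When this happens, \eqref{eq:subadd} gives $\cont(T)>R$. Since the content is an integer, $\cont(T)\geq R\vee1$. Lemma \ref{lem:frostman} and \eqref{eq:T} now give
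\[
\frac c2\,\Phi_\theta(R\vee1)\leq\EE_\QQ[\capa(T)]\leq\frac{18}\alpha\log\frac1{\PP(D)}.
\]
This is the required bound for $\PP(D)$. As $\Lambda$ increases to $\Z^{d+1}$, the events $D$ increase to $\{\exc_\delta(\bad)>R\}$.
\end{proof}

\section{Proof of Theorems \ref{thm:exist} and \ref{thm:tail}}\label{sec:proofs}

Take $\delta=1/96$. By Lemma \ref{lem:decay}, Proposition \ref{prop:main} applies with $\theta=d/2$, and its constants depend only on $d$, $C_M$, $\eta$ and $\beta/\ell^2$. Condition \eqref{eq:decay} is unchanged by translating or permuting the coordinates of the cells. So the choice of the height plays no role.

\begin{proof}[Proof of Theorem \ref{thm:exist}]
By Proposition \ref{prop:main}, $\exc_\delta(\bad)<\infty$ almost surely. Theorem \ref{thm:det} then provides the function $f=f_\bad$, and $F_\pm=\pm f$ defines a two-sided Lipschitz surface of good cells.

We have $\mathbb L\setminus F=\{(b,0):f(b)>0\}$. By \eqref{eq:det}, the component of the origin in this set is finite. The same argument applies to each of the countably many translates $\bad-(b,0)$, whose smallest admissible function is $f(b+\cdot)$. Hence all components are finite almost surely.
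\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Suppose that a nearest-neighbour path from $0$ avoids $F$. The integer $f(b)-|h|$ is non-negative at $0$. Along the path it changes by at most $1$ at each step and never vanishes, so it stays positive. In particular, the bases of the cells of the path stay in $\{f>0\}$. By \eqref{eq:det}, every cell $(b,h)$ of the path satisfies
\[
\|b\|_1+|h|\leq d\,(|b|+f(b))\leq32d\exc_\delta(\bad).
\]
So if $F$ does not surround the origin at distance $r$, then $\exc_\delta(\bad)>R$, where $R=r/(64d)$.

The other two events in the theorem also imply $\exc_\delta(\bad)>R$, by \eqref{eq:det} and Lemma \ref{lem:path} respectively. Since $\Phi(r)/r$ is non-increasing, $\Phi(R\vee1)\geq\Phi(r)/(64d)$. Proposition \ref{prop:main} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:detect}]
By Brownian scaling we may assume that the detection radius is $\sqrt d+1$. Take $\ell=\beta=\eta=1$. Let $E(i,\tau)$ be the event that some particle is in the cube $i$ at time $\tau$ and stays within Euclidean distance $1$ of that position until time $\tau+1$. The number of such particles is Poisson with mean $c'\lambda_0$, where $c'=c'(d)>0$. So \eqref{eq:hyp} holds with $\alpha=c'\lambda_0$.

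Every space-time point of a good cell is detected. A target that is undetected during $[0,t]$ therefore traces a path of adjacent bad cells from $0$ to a cell with $\tau\geq t-1$. Now apply the last assertion of Theorem \ref{thm:tail}.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $n=\lfloor r\rfloor+1$, and let $W^*$ be the set of paths $w$ such that $w(\tau\beta)\in Q_0$ for some $\tau\in\{0,\dots,n\}$. An increasing event that is not sure fails on the empty configuration. So if $\omega$ has no point in $W^*$, the space-time cells $(0,0),\dots,(0,n)$ are all bad. They form a nearest-neighbour path that reaches a distance greater than $r$ and meets no surface of good cells. This happens with probability $e^{-m(W^*)}$, so it remains to bound $m(W^*)$.

Let $N(w)$ be the number of $\tau\in\{0,\dots,2n\}$ with $w(\tau\beta)\in Q_0$. By stationarity, $\int N\,dm=(2n+1)\lambda_0\mu(Q_0)\leq Cn\lambda_0\ell^d$. The Markov property at the first such $\tau$ gives
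\[
\int N\,dm\geq m(W^*)\sum_{k=0}^n\inf_{x\in Q_0}P_x(X_{k\beta}\in Q_0).
\]
The term with $k=0$ equals $1$. By \eqref{eq:hk2}, the $k$-th term is at least $ck^{-d/2}$ once $k\geq(2\eta+1)^2\ell^2/\beta$. The sum is therefore at least $cn/\Phi(n)$. Hence $m(W^*)\leq C\lambda_0\ell^d\Phi(n)\leq2C\lambda_0\ell^d\Phi(r)$.
\end{proof}

\appendix
\section{Appendix: Standard results}

Let $P_x$ be the law of the motion $(X_t)$ of one particle started at $x$, and let $p_t(x,y)$ be its transition density with respect to $\mu$. The following estimates are elementary for Brownian motion. For uniformly elliptic conductances they follow from the Gaussian and long-range heat kernel bounds in \cite{De,Ba}.

\begin{lemma}
There are $c,C>0$, depending only on $d$ and $C_M$, such that for all $x,y\in\mathbb X$ and $s,t>0$,
\begin{align}
p_t(x,y)&\leq Ct^{-d/2},\label{eq:hk1}\\
p_t(x,y)&\geq ct^{-d/2}\qquad\text{if }t\geq1\vee|x-y|^2,\label{eq:hk2}\\
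P_x(|X_t-x|\geq s)&\leq C\exp\{-c\min(s^2/t,s)\}.\label{eq:hk3}
\end{align}
\end{lemma}

The last lemma is the exponential formula for marked point processes; see \cite{Br}.

\begin{lemma}\label{lem:exp}
Let $m$ be a finite measure on $W$, and let $\mathcal N$ be a Poisson process on $[0,1]\times W$ with intensity $ds\otimes m$. If $k$ is a predictable field with values in $[0,1]$, then
\[
Z_t=\exp\Big\{\int_0^t\!\!\int k_s\,dm\,ds\Big\}\prod_{(s,w)\in\mathcal N,\ s\leq t}\big(1-k_s(w)\big)
\]
has mean $1$ for all $t\in[0,1]$.
\end{lemma}

\begin{proof}
We have $0\leq Z_t\leq e^{m(W)}$ and
\[
Z_t=1-\int_0^t\!\!\int Z_{s-}\,k_s(w)\,\big(\mathcal N(ds,dw)-ds\,m(dw)\big).
\]
The integrand is bounded and predictable, so the integral has mean $0$.
\end{proof}

\end{document}
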